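\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newtheorem{Lem}{\bf LEMMA}[section]
\newtheorem{Pro}[Lem]{\bf PROPOSITION}
\newtheorem{Cor}[Lem]{\bf COROLLARY}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{NS_{\omega_1,\lambda}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{A PRESATURATED RESTRICTION OF THE NONSTATIONARY IDEAL ON
$P_{\omega_1}(\lambda)$ FOR $\lambda$ SINGULAR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from two supercompact cardinals, we construct a model with a
stationary set $S\subseteq P_{\omega_1}(\aleph_\omega)$ such that the
restriction of the nonstationary ideal to $S$ is precipitous and forcing with
it preserves $\aleph_{\omega+1}$. The same can be done at $\aleph_{\omega_2}$.
\end{abstract}

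\setcounter{section}{-1}
\section{Introduction}

How strong can the nonstationary ideal $NS_{\kappa,\lambda}$ on
$P_\kappa(\lambda)$, or its restriction $NS_{\kappa,\lambda}|S$ to a stationary
set, be when $\lambda$ is singular? Following Baumgartner and Taylor [1], call
an ideal on $P_\kappa(\lambda)$ {\sl presaturated} if it is precipitous and
forcing with its positive sets preserves $\lambda^+$.

For regular $\lambda$, the Levy collapse of a large cardinal to $\lambda^+$
makes $NS_{\kappa,\lambda}$ precipitous ([7], [9]). For singular $\lambda$ there
are strong limitations. By Foreman and Magidor [6], $NS_{\kappa,\lambda}$ is not
$\lambda^+$-saturated, and Burke and Matsubara [2] conjectured that it is not
presaturated either. If $\lambda$ is a strong limit, then no restriction of it
is even precipitous. This is proved in [18] for $cf(\lambda)<\kappa$. For
$cf(\lambda)\geq\kappa$ it was stated by Matsubara and Shelah [17], and Matet
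and Shelah [16] corrected the proof and weakened the hypothesis. In the other
direction, Gitik [8] obtained stationary sets that cannot be split into
$\kappa^+$ stationary pieces. For $\lambda>\kappa$, however, such sets exist
only if $\kappa$ is a limit cardinal.

For $\kappa=\omega_1$, presaturation means that the generic embedding sends
$\omega_1$ to the successor of a singular cardinal, and that this successor
survives as the $\omega_1$ of the extension. We show that this can happen for a
restriction of the nonstationary ideal (Corollary 5.5):

\begin{quote}\sl
If there are two supercompact cardinals, then in some generic extension
$NS_{\omega_1,\aleph_\omega}|S$ is presaturated for some stationary $S$. The
same holds with $\aleph_{\omega_2}$ in place of $\aleph_\omega$.
\end{quote}

So once the assumptions on cardinal arithmetic in [16] and [18] are dropped,
even nowhere presaturation can fail, both for $cf(\lambda)<\kappa$ and for
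$cf(\lambda)\geq\kappa$. In particular the conjecture of Burke and Matsubara,
with presaturation understood as above, does not extend to restrictions for
$\kappa=\omega_1$. We know of no earlier example of any presaturated normal
ideal on $P_\kappa(\lambda)$ with $\kappa$ a successor and $\lambda$ singular.
The construction (Proposition 5.1) applies to every singular $\lambda$ below a
supercompact cardinal for which Chang's conjecture
$(\lambda^+,\lambda)\twoheadrightarrow(\omega_1,\omega)$ holds together with
$MA_{\omega_1}$, $2^{\omega_1}=\omega_2$ and $2^{\omega_2}>\lambda$. It changes
no cofinalities. Some hypothesis of Chang type is unavoidable (Proposition 5.6).

Let us point out two things that we do not prove. We do not decide the
conjecture for the unrestricted ideal. Also, some authors reserve the word
``presaturated'' for a stronger property, namely that any $\lambda$ many
antichains can be simultaneously reduced to size $\lambda$ below densely many
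conditions. We do not obtain that property.

The proof adds $S$ generically and then destroys those of its subsets that are
not traces of stationarily many suitable Chang models. A difficulty is that
these models are uncountable, so closure of the forcing does not provide generic
filters for them. We get around it by using only models that are covered by
countably many of their own elements of size at most $\lambda^+$. The trace of
the forcing on such a model turns out to be $\sigma$-linked, and this class of
models is closed under the extensions needed to catch antichains.

Several ingredients are borrowed. Shooting clubs to turn a given ideal into a
nonstationary one goes back to [11], and doing so on a generic subset of
$P_\kappa(\lambda)$ to [8]. Catching antichains by end-extensions comes from [7]
and from Woodin's stationary tower [12]. Martin's axiom was used to get generic
filters over Chang models in Silver's consistency proof for Chang's conjecture.
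Finally, Section 2 adapts the arguments of Levinski, Magidor and Shelah [14],
Hayut [10] and Eskew and Hayut [5] to a cardinal that is not a strong limit.

\section{Basic material}

A collection $a$ of subsets of an infinite set $H$ is {\sl stationary} (in $H$)
if for every $f:[H]^{<\omega}\rightarrow H$, some member of $a$ is closed under
$f$. The same is then true of any countable family of finitary functions on $H$.
For subsets of $P_{\omega_1}(\lambda)$ this is the usual notion. The letter
$\Theta$ stands for a regular cardinal that is large enough for the objects
under discussion. The next lemma is immediate by elementarity.

\begin{Lem}
Let $a$ be a collection of subsets of $H$, and suppose $a,H\in M\prec H(\Theta)$
and $M\cap H\in a$. Then $a$ is stationary.
\end{Lem}

A {\sl partition} of a stationary $T\subseteq P_{\omega_1}(\lambda)$ is a
maximal family of stationary subsets of $T$ with pairwise nonstationary
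intersections. The ideal $\NS|S$ is {\sl precipitous} if the following holds.
Whenever $T\subseteq S$ is stationary and $Q_n$, $n<\omega$, are partitions of
$T$ such that each member of $Q_{n+1}$ is included in a member of $Q_n$, there
are $A_n\in Q_n$ with $A_0\supseteq A_1\supseteq\ldots$ and
$\bigcap_nA_n\neq\emptyset$.

Forcing with $\NS|S$ means forcing with the stationary subsets of $S$, ordered
by inclusion. By normality this makes $\lambda$ countable. Hence it preserves
$\lambda^+$ if and only if it adds no cofinal map from $\omega$ to $\lambda^+$.

\begin{Lem}
{\rm([15])} Suppose $\delta$ is supercompact, $\chi>\delta$ and $z\in V_\chi$.
Then there are $\overline\chi<\delta$ and an elementary
$j:V_{\overline\chi}\rightarrow V_\chi$ that sends its critical point to
$\delta$ and has $z$ in its range.
\end{Lem}

\begin{Lem}
Suppose $\nu$ is supercompact.
\begin{enumerate}[i)]
\item {\rm([13])} After some forcing of size $\nu$, the cardinal $\nu$ is
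supercompact and remains so in every $\nu$-directed closed extension.
\item {\rm([19])} If $\tau>\nu$ is singular and $2^{cf(\tau)}<\tau$, then
$\tau^{cf(\tau)}=\tau^+$.
\end{enumerate}
\end{Lem}

\begin{Lem}
{\rm([4])} Suppose $2^{\omega_1}=\omega_2$ and $|I|\leq2^{\omega_2}$. Then there
are $\varphi_i:I\rightarrow\omega_2$ for $i<\omega_2$ such that every partial
function from $I$ to $\omega_2$ of size at most $\omega_1$ is included in some
$\varphi_i$.
\end{Lem}

\section{$(\lambda^+,\lambda)\twoheadrightarrow(\omega_1,\omega)$}

The relation in the title asserts that for every
$f:[\lambda^+]^{<\omega}\rightarrow\lambda^+$, there is an uncountable
$y\subseteq\lambda^+$ closed under $f$ with $y\cap\lambda$ countable. Let
$(*)_\lambda$ be the conjunction of
$$(\lambda^+,\lambda)\twoheadrightarrow(\omega_1,\omega),\qquad MA_{\omega_1},
\qquad 2^{\omega_1}=\omega_2,\qquad 2^{\omega_2}>\lambda.$$

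\begin{Pro}
Suppose $\nu<\delta$ are supercompact. Then some forcing of size less than
$\delta$ forces $(*)_{\aleph_\omega}$, and some forcing of size less than
$\delta$ forces $(*)_{\aleph_{\omega_2}}$.
\end{Pro}

\pf Apply Lemma 1.3 (i), and add a Cohen subset of $\nu^+$ to get
$2^\nu=\nu^+$. Let $\lambda$ be $\nu^{+\omega}$ for the first assertion and
$\nu^{+\nu^+}$ for the second. Add $\lambda^+$ Cohen subsets of $\nu^+$, and
take the result as the ground model. Thus $\nu$ is supercompact, $2^\nu=\nu^+$
and $2^{\nu^+}>\lambda$. By Lemma 1.3 (ii) and induction, $\tau^\nu\leq\tau^+$
for all cardinals $\tau\geq\nu$. So the set $E$ of bounded functions from $\nu$
to $\lambda$ has size $\lambda$.

\medskip\noindent{\bf Claim.} {\sl There is an infinite cardinal $\mu<\nu$ such
that for every $f:[\lambda^+]^{<\omega}\rightarrow\lambda^+$, some
$y\subseteq\lambda^+$ closed under $f$ satisfies $\mu\subseteq y$ and
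$|y\cap\lambda|=\mu<|y|$.}

\medskip\noindent{\bf Proof of the claim.} Otherwise pick a counterexample
$f_\mu$ for each $\mu$. Take $j:V_{\overline\chi}\rightarrow V_\chi$ as in Lemma
1.2 for $\nu$, with $\chi$ a large limit ordinal, so that $X={\rm ran}(j)$
contains $\lambda$ and the sequence of the $f_\mu$. Now let
$\mu=j^{-1}(\lambda)$. Then $\mu<\nu$, $|X\cap E|=\mu$ and
$|X\cap\lambda^+|=\mu^+$. Choose $\eta$ with $\mu<\eta<\mu^+$ closed under
G\"odel pairing, and set
$$y=\{u(\xi):u\in X,\ u:\nu\rightarrow\lambda^+,\ \xi<\eta\}.$$
Clearly $\mu\cup(X\cap\lambda^+)\subseteq y$. For $u_1,\ldots,u_k\in X$ as
above, the function that sends the code of $(\mu',\xi_1,\ldots,\xi_k)$ to
$f_{\mu'}(\{u_1(\xi_1),\ldots,u_k(\xi_k)\})$, and to $0$ if $f_{\mu'}$ is
undefined, lies in $X$. As $\mu<\eta$, it follows that $y$ is closed under
$f_\mu$.

Finally, if $u(\xi)<\lambda$, then $u(\xi)=u'(\xi)$ for some $u'\in X\cap E$.
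When $cf(\lambda)=\nu^+$, replace the values of $u$ that are $\geq\lambda$ by
$0$. When $cf(\lambda)=\omega$, pick $\tau\in X\cap\lambda$ above $u(\xi)$ and
replace the values $\geq\tau$ by $0$. Hence $|y\cap\lambda|=\mu$, contrary to
the choice of $f_\mu$. \eop

We force three more times. First use ${\rm Col}(\omega,\mu)$, coding its
conditions by ordinals below $\mu$. Given a name $\dot f$, the claim yields a
set $y$ closed under the function that sends $(p,v)$ to the value of $\dot f(v)$
decided by $p$, if there is one. So
$(\lambda^+,\lambda)\twoheadrightarrow(\omega_1,\omega)$ holds in the extension.
Equivalently, every member of $H(\Theta)$ lies in some $N\prec H(\Theta)$ with
$N\cap\lambda$ countable and $N\cap\lambda^+$ uncountable.

Next use ${\rm Col}(\omega_1,\nu)$. It has at most $2^\nu<\lambda$ dense
subsets, so a model $N$ as above containing it contains only countably many of
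them. By countable closure, every condition in $N$ extends to one forcing that
$N[\dot G]$ and $N$ have the same ordinals. So Chang's conjecture is preserved.
Now $2^{\omega_1}=\omega_2=\nu^+$, and $\lambda$ is $\aleph_\omega$ or
$\aleph_{\omega_2}$, respectively.

Lastly force $MA_{\omega_1}$ by the usual c.c.c.\ iteration of length
$\omega_2$. This keeps $2^{\omega_1}=\omega_2$, and again $N[\dot G]$ and $N$
have the same ordinals. \eop

\section{The forcing}

{\bf From here up to the end of the proof of Proposition 5.1, $\lambda$ is a
singular cardinal satisfying $(*)_\lambda$, and $\delta>\lambda$ is
supercompact.}

\medskip
A {\sl precondition} is a tuple $p=(d_p,b_p,s_p,F_p,e_p)$ such that
\begin{itemize}
\item $d_p\subseteq\lambda$ and $s_p\subseteq\delta$ have size at most
$\omega_1$;
\item $b_p$ is a set of at most $\omega_1$ countably infinite subsets of $d_p$;
\item $F_p:s_p\times d_p\times d_p\rightarrow\omega_2$ and
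$e_p:s_p\times b_p\rightarrow2$.
\end{itemize}
Put $q\leq p$ if $d_p\subseteq d_q$, $s_p\subseteq s_q$, $F_p\subseteq F_q$,
$e_p\subseteq e_q$ and $b_p=b_q\cap P(d_p)$. We obtain $p\rs\alpha$ by replacing
$s_p$ with $s_p\cap\alpha$ and restricting $F_p$ and $e_p$ accordingly. For
$\beta\in s_p$, a set $x\in b_p$ is {\sl $(p,\beta)$-closed} if
$F_p(\beta,\xi,\xi')\in x$ for all $\xi,\xi'\in x$.

We define posets $\PP_\alpha$ for $\alpha\leq\delta$ from $\PP_\beta$-names
$\dot Y_\beta$, $\beta<\alpha$. These names will be specified in Section 4, and
the present section does not depend on their choice. Let $\PP_\alpha$ consist of
the preconditions $p$ with $s_p\subseteq\alpha$ such that for each
$\beta\in s_p$, $p\rs\beta\in\PP_\beta$ and
$$p\rs\beta\Vdash x\notin\dot Y_\beta\quad\hbox{for every $(p,\beta)$-closed }
x\in b_p.$$

\begin{Lem}
Let $q$ be a precondition with $s_q\subseteq\alpha$. Suppose that whenever
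$\beta\in s_q$ and $x\in b_q$ is $(q,\beta)$-closed, there is $p\in\PP_\alpha$
with $q\leq p$, $\beta\in s_p$ and $x\in b_p$. Then $q\in\PP_\alpha$.
\end{Lem}

\pf Show by induction on $\beta\leq\alpha$ that $q\rs\beta\in\PP_\beta$. Once
this is known for some $\beta\in s_q$, and $x,p$ are as in the hypothesis,
$q\rs\beta$ extends $p\rs\beta$ and so forces $x\notin\dot Y_\beta$. \eop

Suppose $(d,b,s,F,e)$ is like a precondition, except that $F$ and $e$ are only
partial. To {\sl pad} it is to fill in the missing values of $e$ with $0$, and
those of $F$ with a fixed element of $\omega_2\setminus\bigcup b$. If $q$ is the
result and $x$ is $(q,\beta)$-closed, then
$\{\beta\}\times x\times x\subseteq{\rm dom}(F)$.

\begin{Lem}
\begin{enumerate}[i)]
\item Every decreasing sequence in $\PP_\alpha$ of length at most $\omega_1$ has
a lower bound.
\item For $d\in[\lambda]^{\leq\omega_1}$ and $\beta<\alpha$, densely many
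$q\in\PP_\alpha$ satisfy $d\subseteq d_q$ and $\beta\in s_q$.
\item Suppose $\alpha\leq\alpha'$, $p_0,p_1\in\PP_{\alpha'}$, both
$F_{p_0}\cup F_{p_1}$ and $e_{p_0}\cup e_{p_1}$ are functions, and
$r\in\PP_\alpha$ extends $p_0\rs\alpha$ and $p_1\rs\alpha$. Then some
$q\in\PP_{\alpha'}$ with $q\rs\alpha=r$ extends $p_0$ and $p_1$.
\end{enumerate}
\end{Lem}

\pf Each part uses Lemma 3.1. For (i), take the coordinatewise union. For (ii),
given $p$, pad $(d_p\cup d,b_p,s_p\cup\{\beta\},F_p,e_p)$. For (iii), obtain $q$
by padding the coordinatewise union of $r$, $p_0$ and $p_1$. Then $q\rs\alpha=r$
and $q\leq r,p_0,p_1$. Let $x$ be $(q,\beta)$-closed. If $\beta<\alpha$, then
$r$ is as required in Lemma 3.1. Otherwise $x\times x$ is covered by the squares
$d_{p_i}\times d_{p_i}$ with $\beta\in s_{p_i}$. There are at most two of them,
so $x\subseteq d_{p_i}$ for one such $i$. Then $x\in b_{p_i}$. \eop

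By (iii) with $p_0=p_1$, $\PP_\alpha$ is a complete suborder of
$\PP_{\alpha'}$, and the quotient by a generic $G_\alpha\subseteq\PP_\alpha$ is
$\{p\in\PP_{\alpha'}:p\rs\alpha\in G_\alpha\}$.

Let $\pi_p$ be the order isomorphism of $d_p$ onto an ordinal, and define
$c_p:d_p\rightarrow H(\omega_2)$ by
$$c_p(\xi)=(\pi_p(\xi),\{\pi_p[x]:x\in b_p\}).$$
Say that $p$ and $q$ {\sl agree} if $c_p\cup c_q$, $F_p\cup F_q$ and
$e_p\cup e_q$ are functions.

\begin{Lem}
\begin{enumerate}[i)]
\item Conditions that agree are compatible.
\item $\PP_\alpha$ has the $\omega_3$-chain condition.
\item Any set of at most $\lambda^+$ conditions is the union of $\omega_2$ sets
of pairwise agreeing conditions.
\end{enumerate}
\end{Lem}

\pf Suppose $p$ and $q$ agree, $x\in b_p$ and $x\subseteq d_q$. Then $\pi_p$ and
$\pi_q$ coincide on $x$, and
$\{\pi_p[z]:z\in b_p\}=\{\pi_q[z]:z\in b_q\}$. Hence $x\in b_q$. By symmetry,
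$(d_p\cup d_q,b_p\cup b_q,\emptyset,\emptyset,\emptyset)$ extends $p\rs0$ and
$q\rs0$, and Lemma 3.2 (iii) gives (i). Since
$|H(\omega_2)|=\omega_2^{\omega_1}=\omega_2$, (ii) follows from (i) and the
$\Delta$-system lemma. For (iii), apply Lemma 1.4 to the disjoint unions of
$c_p$, $F_p$ and $e_p$, using $\lambda^+\leq2^{\omega_2}$. \eop

Thus $\PP_\alpha$ preserves cofinalities and adds no $\omega_1$-sequences of
elements of $V$. In particular it preserves $MA_{\omega_1}$. Given a generic
$G_\alpha$, put $S=\bigcup_{p\in G_\alpha}b_p$. This set depends only on $G_0$,
and $S\cap P(d_p)=b_p$ for $p\in G_\alpha$. For $\beta<\alpha$, put
$$B_\beta=\{x\in S:e_p(\beta,x)=1\hbox{ for some }p\in G_\alpha\}.$$
The functions $F_p(\beta,\cdot,\cdot)$, $p\in G_\alpha$, combine to a function
from $\lambda\times\lambda$ to $\omega_2$ under which no member of
$S\cap Y_\beta$ is closed. So $S\cap Y_\beta$ is nonstationary.

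\section{Good models}

Unless stated otherwise, $H(\chi)$ and $V_\xi$ are computed in the ground model.
Let $\chi>\lambda^+$ be regular. A {\sl Chang model} is an $X\prec H(\chi)$ such
that
\begin{itemize}
\item $\lambda\in X$, $X\cap\lambda$ is countable and $X\cap\lambda^+$ is
uncountable;
\item $X\subseteq\bigcup_{n<\omega}Z_n$ for some sets $Z_n\in X$ of size at most
$\lambda^+$.
\end{itemize}
Proper initial segments of $X\cap\lambda^+$ are then countable. So
$X\cap\lambda^+$ has order type $\omega_1$, and $|X|=\omega_1$. It follows that
$V$ and $V[G_\alpha]$ have the same Chang models.

\begin{Lem}
\begin{enumerate}[i)]
\item If $N\prec H(\Theta)$ is a Chang model, $\chi>\lambda^+$ is regular and
$H(\chi)\in N$, then $N\cap H(\chi)$ is a Chang model.
\item Let $\mathfrak A$ be an expansion of $(H(\Theta),\in,\lambda)$ by a
well-ordering and countably many constants, and let $N$ be the Skolem hull in
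$\mathfrak A$ of a set $u$. Suppose $N\cap\lambda$ is countable,
$N\cap\lambda^+$ is uncountable, and $u$ is covered by countably many members of
$N$ of size at most $\lambda^+$. Then $N$ is a Chang model.
\end{enumerate}
\end{Lem}

\pf For (i), intersect the covering sets with $H(\chi)$. For (ii), take an
increasing sequence of such sets $Z_n\in N$ covering $u$. The images $t[Z_n^k]$
under the definable Skolem functions $t$ belong to $N$ and cover $N$. \eop

We now complete the definition of the forcing. Fix
$h:\delta\rightarrow V_\delta$ taking each value unboundedly often. Suppose that
$\alpha\leq\delta$, and that a cardinal $\chi_\beta<\delta$ and
$\PP_\beta$-names $\dot a_\beta,\dot Y_\beta$ have been chosen for each
$\beta<\alpha$. A regular $\chi>\lambda^+$ is {\sl $\alpha$-large} if
$\PP_\alpha\in H(\chi)$ and $\chi\geq\chi_\beta$ for all $\beta<\alpha$.

Let $\chi$ be $\alpha$-large, let $X\prec H(\chi)$ be a Chang model with
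$\alpha,\PP_\alpha\in X$, and write $x=X\cap\lambda$ and
$D(X)=\bigcup(X\cap[\lambda]^{\leq\omega_1})$. In $V[G_\alpha]$, we call $X$
{\sl $\alpha$-good} if the following hold.
\begin{enumerate}[(G1)]
\item $X\cap G_\alpha$ meets every maximal antichain of $\PP_\alpha$ that lies
in $X$.
\item $x\in S$, and every $z\in S\setminus\{x\}$ with $z\subseteq D(X)$ is
included in a member of $X\cap[\lambda]^{\leq\omega_1}$.
\item If $\beta\in X\cap\alpha$ and $x\in B_\beta$, then
$X\cap\bigcup a_\beta\in a_\beta$.
\end{enumerate}

If $\alpha<\delta$, choose an inaccessible $\alpha$-large $\chi_\alpha<\delta$
with $\alpha,h(\alpha)\in H(\chi_\alpha)$. Let $\dot a_\alpha$ be $h(\alpha)$ if
this is a $\PP_\alpha$-name, and the empty name otherwise. In $V[G_\alpha]$,
call $T\subseteq S$ {\sl $\alpha$-null} if the $\alpha$-good
$X\prec H(\chi_\alpha)$ with $X\cap\lambda\in T$ form a nonstationary set. Let
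$\dot Y_\alpha$ name $a_\alpha$ if $a_\alpha$ is an $\alpha$-null subset of $S$,
and $\emptyset$ otherwise. In either case $Y_\alpha$ is $\alpha$-null. This ends
the recursion.

Write $\PP=\PP_\delta$ and $G=G_\delta$, and say {\sl good} for $\delta$-good.
Note that $\PP=\bigcup_{\alpha<\delta}\PP_\alpha\subseteq V_\delta$, so
$\delta^+$ is $\delta$-large. From now on, elementary submodels of $H(\Theta)$
are understood to contain $\lambda$, $h$ and
$\langle\PP_\beta,\chi_\beta,\dot a_\beta,\dot Y_\beta:\beta<\delta\rangle$.

Two observations will be used repeatedly. First, $a_\beta$ has rank less than
$\chi_\beta$. So for any $\alpha$-large $\chi$, conditions (G1)--(G3) depend
only on the intersection of the model with $H(\chi)$. For $\alpha=\delta$ they
depend only on its intersection with $V_\delta$, since the antichains of $\PP$
lie in $V_\delta$. Second, if $N\prec H(\Theta)$ is $\alpha$-good, then
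$N[G_\alpha]\prec H(\Theta)^{V[G_\alpha]}$, and $N[G_\alpha]\cap V=N$ by (G1).

A set $g\subseteq N\cap\PP_\alpha$ is {\sl $N$-generic} if it is directed and
meets every dense subset of $\PP_\alpha$ that lies in $N$.

\begin{Lem}
Let $N\prec H(\Theta)$ be a Chang model.
\begin{enumerate}[i)]
\item Every $p\in N\cap\PP_0$ belongs to an $N$-generic subset of $\PP_0$.
\item Suppose that $N$ is $\alpha$-good in $V[G_\alpha]$, $p\in N\cap\PP$ and
$p\rs\alpha\in G_\alpha$. Then $p$ belongs to an $N$-generic $g\subseteq\PP$
such that $g\in V$ and $p'\rs\alpha\in G_\alpha$ for all $p'\in g$.
\end{enumerate}
\end{Lem}

\pf Let $Z_n\in N$, $n<\omega$, be sets of size at most $\lambda^+$ that cover
$N$. For each $n$, $N$ contains a decomposition of $Z_n\cap\PP$ as in Lemma 3.3
(iii). A member of $N\cap Z_n\cap\PP$ lies in a piece whose index is in the
countable set $N\cap\omega_2$. So $N\cap\PP$ is a countable union of sets of
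pairwise agreeing conditions. By Lemma 3.3 (i) and elementarity, $N\cap\PP_0$ is
$\sigma$-linked. As $|N|=\omega_1$, (i) follows from $MA_{\omega_1}$.

For (ii), let $R=\{p'\in N\cap\PP:p'\rs\alpha\in G_\alpha\}$. By (G1), any two
members of $N\cap G_\alpha$ have a common extension in $N\cap G_\alpha$. So by
Lemma 3.2 (iii), applied in $N$, any two members of $R$ that agree have a common
extension in $R$. Thus $R$ is $\sigma$-linked. If $D\in N$ is dense in $\PP$ and
$p'\in R$, then $\{q\rs\alpha:q\in D,\ q\leq p'\}$ belongs to $N$ and is dense
below $p'\rs\alpha$. By (G1) it meets $N\cap G_\alpha$. Hence $D\cap R$ is dense
in $R$. Now apply $MA_{\omega_1}$ in $V[G_\alpha]$. The resulting filter has
size at most $\omega_1$, so it lies in $V$. \eop

If $g$ is $N$-generic, then $\bigcup_{p'\in g}d_{p'}=D(N)\supseteq N\cap\lambda$
by Lemma 3.2 (ii). On the other hand $N\cap\lambda\not\subseteq d_{p'}$ for each
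$p'\in g$, since $N$ contains an element of $\lambda\setminus d_{p'}$.

\begin{Lem}
In $V[G_0]$, the $0$-good submodels of $H(\chi_0)$ form a stationary set.
\end{Lem}

\pf Let $p\in\PP_0$, and let $\dot f$ name a function from
$[H(\chi_0)]^{<\omega}$ to $H(\chi_0)$. By Chang's conjecture and Lemma 4.1
(ii), with $u\subseteq\lambda^+$, there is a Chang model $N\prec H(\Theta)$
containing $p$ and $\dot f$. Take $g$ as in Lemma 4.2 (i), and define
$q\in\PP_0$ by $d_q=D(N)$ and
$b_q=\{N\cap\lambda\}\cup\bigcup_{p'\in g}b_{p'}$. By the preceding remark, $q$
extends every member of $g$. So $q$ forces (G1) for $N$. It forces (G2) since it
forces $S\cap P(d_q)=b_q$, and (G3) is vacuous. Thus $q$ forces that
$N\cap H(\chi_0)$ is $0$-good and closed under $\dot f$. \eop

The next lemma says that the rest of the forcing does not destroy stationary
sets of good models.

\begin{Lem}
Let $\alpha<\delta$, let $\chi<\delta$ be $\alpha$-large, and let $a$ be, in
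$V[G_\alpha]$, a stationary set of $\alpha$-good submodels of $H(\chi)$. Let
$\chi'$ be $\delta$-large. Then in $V[G]$, stationarily many good
$X\prec H(\chi')$ satisfy $X\cap H(\chi)\in a$. If moreover
$\alpha\leq\beta^*<\delta$ and $h(\beta^*)$ is a $\PP_\alpha$-name for $a$, then
stationarily many of these $X$ satisfy $X\cap\lambda\in B_{\beta^*}$.
\end{Lem}

\pf We prove the second assertion. For the first, omit all references to
$\beta^*$.

Work in $V[G_\alpha]$. Let $p\in\PP$ with $p\rs\alpha\in G_\alpha$, and let
$\dot f\in V$ be a $\PP$-name for a function from $[H(\chi')]^{<\omega}$ to
$H(\chi')$. Take $\mathfrak A$ as in Lemma 4.1 (ii), with constants for $p$,
$\dot f$, $\beta^*$, $H(\chi')$ and the standing parameters. Since $a$ is
stationary, it has a member whose Skolem hull $N$ contains no further element of
$H(\chi)$. Then $N$ is a Chang model and $N\cap H(\chi)\in a$, so $N$ is
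$\alpha$-good. Put $x=N\cap\lambda$, and take $g$ as in Lemma 4.2 (ii).

By Lemma 3.2 (i) and genericity, some $r\in G_\alpha$ extends every member of
$N\cap G_\alpha$. Since $\bigcup a=H(\chi)$, we may assume that $r$ forces that
$N$ is $\alpha$-good and that
$N\cap\bigcup\dot a_{\beta^*}\in\dot a_{\beta^*}$. Now $x\in S$ and
$x\subseteq D(N)\subseteq d_r$, so $x\in b_r$. Also $x\notin b_{p'}$ for
$p'\in g$, and $\beta^*\in s_{p'}$ for some $p'\in g$.

Form the coordinatewise union of $r$ and the members of $g$, set
$e(\beta^*,x)=1$, and pad. This gives a precondition $q\in V$ that extends every
member of $g$, with $q\rs\alpha=r$ and $N\cap\delta\subseteq s_q$.

\medskip\noindent{\bf Claim 1.} {\sl If $\beta\in s_q\setminus\alpha$ and $x$ is
$(q,\beta)$-closed, then $\beta\in N$.}

\medskip\noindent{\bf Proof of Claim 1.} Pick $p'\in g$ with $\beta\in s_{p'}$,
and an injection $u:s_{p'}\rightarrow\omega_1$ in $N$. Below $p'$ there are
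densely many $p''$ such that for some $\xi\in d_{p''}$,
$$F_{p''}(\beta',\xi,\xi)=u(\beta')\quad\hbox{for all }\beta'\in s_{p'}.$$
Indeed, by Lemma 3.1 one can always add a new point $\xi$ to $d$, keep $b$
unchanged, and choose the new values of $F$ at will. So there is such a $p''$ in
$g$, with a witness $\xi\in x$. As $x$ is $(q,\beta)$-closed, $u(\beta)\in x$.
Therefore $\beta\in N$. \eop

\noindent{\bf Claim 2.} {\sl If $\alpha\leq\beta\leq\delta$, $\beta\in N$ and
$q\rs\beta\in\PP_\beta$, then $q\rs\beta$ forces that $N$ is $\beta$-good.}

\medskip\noindent{\bf Proof of Claim 2.} If $A\in N$ is a maximal antichain of
$\PP_\beta$, then for some $p'\in g$, $p'\rs\beta$ extends a member of
$A\cap N$. This gives (G1). Condition (G2) is forced by $r$, and so is (G3) for
indices below $\alpha$ and for the index $\beta^*$. For any other
$\beta'\in N\cap\beta$ we have $e_q(\beta',x)=0$, so (G3) requires nothing. \eop

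\noindent{\bf Claim 3.} {\sl $q\in\PP$.}

\medskip\noindent{\bf Proof of Claim 3.} We show by induction that
$q\rs\beta\in\PP_\beta$ for $\alpha\leq\beta\leq\delta$. It suffices to take
$\beta\in s_q\setminus\alpha$ with $q\rs\beta\in\PP_\beta$, and a
$(q,\beta)$-closed $z\in b_q=b_r$, and to check that
$q\rs\beta\Vdash z\notin\dot Y_\beta$. Because of the padding,
$z\subseteq D(N)$.

\medskip\noindent{\bf Case 1:} $z\neq x$.
By (G2) there is $p'\in g$ with $z\subseteq d_{p'}$ and $\beta\in s_{p'}$. Then
$z\in b_{p'}$ and $z$ is $(p',\beta)$-closed. So already $p'\rs\beta$ forces
$z\notin\dot Y_\beta$.

\medskip\noindent{\bf Case 2:} $z=x$.
By Claim 1, $\beta\in N$. Consider any $V$-generic $K\subseteq\PP_\beta$
containing $q\rs\beta$. By Claim 2, $N[K]\cap H(\chi_\beta)=N\cap H(\chi_\beta)$
is $\beta$-good in $V[K]$. The set of $\beta$-good $X\prec H(\chi_\beta)$ with
$X\cap\lambda\in Y_\beta$ is nonstationary and belongs to $N[K]$. By Lemma 1.1,
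$x\notin Y_\beta$. \eop

So $q$ is an extension of $p$ in the quotient. By Claim 2, it forces that
$N\cap H(\chi')$ is good and closed under $\dot f$. It also forces
$x\in B_{\beta^*}$. \eop

\begin{Lem}
In $V[G]$, $S$ is stationary. Moreover, if $T\subseteq S$ is stationary and
$\chi$ is $\delta$-large, then stationarily many good $X\prec H(\chi)$ satisfy
$X\cap\lambda\in T$.
\end{Lem}

\pf The first assertion follows from Lemmas 4.3 and 4.4. By the chain condition,
$T$ has a $\PP_\gamma$-name in $V_\delta$ for some $\gamma<\delta$. Pick
$\beta\geq\gamma$ such that $h(\beta)$ is this name. If $T$ were $\beta$-null,
we would have $T=Y_\beta$, and $T$ would be nonstationary in $V[G]$. So the
$\beta$-good $X\prec H(\chi_\beta)$ with $X\cap\lambda\in T$ form a stationary
set in $V[G_\beta]$. Apply Lemma 4.4 to this set. \eop

\section{Presaturation}

\begin{Pro}
Suppose $\lambda$ is a singular cardinal, $(*)_\lambda$ holds, and there is a
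supercompact cardinal above $\lambda$. Then in a generic extension with the same
cofinalities and no new $\omega_1$-sequences of ordinals, $\NS|S$ is
presaturated for some stationary $S\subseteq P_{\omega_1}(\lambda)$.
\end{Pro}

The extension is $V[G]$, where we now work, and $S$ is the set defined in
Section 3. We need three more lemmas.

Put $H=H(\delta^+)$. Say that $X'$ {\sl end-extends} $X$ if $X\subseteq X'$ and
$X'\cap V_\xi=X\cap V_\xi$ for all $\xi\in X\cap\delta$. For Chang models this
implies $X'\cap\lambda^+=X\cap\lambda^+$. By the chain condition $S$ has at most
$\delta$ subsets, so any partition can be enumerated in length $\delta$,
possibly with repetitions.

\begin{Lem}
Let $a$ be a stationary set of good submodels of $H$. Then there is a stationary
$B\subseteq S$ with the following property. For every stationary $T\subseteq B$,
stationarily many good $X'\prec H$ satisfy $X'\cap\lambda\in T$ and end-extend a
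member of $a$.
\end{Lem}

\pf Let $p\in G$ force that $\dot a$, a name for $a$, is a stationary set of
good submodels of $H$. In $V$, take $j:V_{\overline\chi}\rightarrow V_\chi$ as
in Lemma 1.2, with $\chi$ a large limit ordinal, whose range contains $p$,
$\dot a$, $\lambda$ and
$\langle\PP_\beta,\chi_\beta,\dot a_\beta:\beta<\delta\rangle$. Let $\gamma$ be
its critical point. Then $\gamma$ is inaccessible, $j$ is the identity on
$V_\gamma$, and ${\rm ran}(j)\cap V_\delta=V_\gamma$.

It follows that $\lambda<\gamma$ and $p\in\PP_\gamma$, and that the preimage of
the above sequence is its restriction to $\gamma$. So $\chi_\beta<\gamma$ for
$\beta<\gamma$, $j(\PP_\gamma)=\PP$, and $\gamma^+$ is $\gamma$-large. Let
$\overline a$ be the interpretation of $j^{-1}(\dot a)$ by $G_\gamma$. By
elementarity, $\overline a$ is in $V[G_\gamma]$ a stationary set of
$\gamma$-good submodels of $H(\gamma^+)$.

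Choose $\beta\geq\gamma$ with $h(\beta)=j^{-1}(\dot a)$, and put $B=B_\beta$. By
Lemma 4.4, $B$ is stationary. Let $T\subseteq B$ be stationary. The map
$k=j\rs H(\gamma^+)$ belongs to $H$. So by Lemma 4.5, stationarily many good
$X'\prec H$ satisfy $X'\cap\lambda\in T$ and $\beta,k\in X'$. Fix such an $X'$.

By (G3), $\overline X=X'\cap H(\gamma^+)$ belongs to $\overline a$. This is
forced by a member of $G_\gamma$, which $j$ does not move. Hence
$X=j(\overline X)$ belongs to $a$. Since $|\overline X|<\gamma$, we have
$X=k[\overline X]\subseteq X'$. Finally
$X\cap V_\delta=\overline X\cap V_\gamma=X'\cap V_\gamma$, so $X'$ end-extends
$X$. \eop

Note that every stationary subset of $B$ meets $\{X\cap\lambda:X\in a\}$. So $B$
is included in this set modulo $\NS$.

\begin{Lem}
Let $N\prec H(\Theta)$ be good. Suppose $T\subseteq S$ is stationary, $Q$ is a
partition of $T$, $T,Q\in N[G]$ and $N\cap\lambda\in T$. Then $N$ has a good
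end-extension $N'\prec H(\Theta)$ such that $N\cap\lambda\in A$ for some
$A\in Q\cap N'[G]$.
\end{Lem}

\pf Take an enumeration $\langle A_\xi:\xi<\delta\rangle\in N[G]$ of $Q$. Let
$a$ be the set of good $X\prec H$ with $X\cap\lambda\in T$ that have no good
end-extension $X'\prec H$ satisfying
$$X\cap\lambda\in\bigcup_{\xi\in X'\cap\delta}A_\xi.$$
Suppose $a$ is stationary, and take $B$ as in Lemma 5.2. Then $B\setminus T$ is
nonstationary, so $B\cap A_\xi$ is stationary for some $\xi$. Hence some good
$X'\prec H$ with $\xi\in X'$ and $X'\cap\lambda\in A_\xi$ end-extends a member
of $a$. This contradicts the definition of $a$.

So $a$ is nonstationary. As $a\in N[G]$, Lemma 1.1 shows that the good model
$N\cap H$ is not in $a$. Let $X'$ be an end-extension witnessing this, and put
$$N'=\{u(z):u\in N\hbox{ is a function with domain }V_\delta,\
z\in X'\cap V_\delta\}.$$
Since $X'\cap V_\delta$ is closed under finite tuples, the Tarski--Vaught test
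gives $N'\prec H(\Theta)$. Clearly $N\cup(X'\cap V_\delta)\subseteq N'$. For $u$
as above, $u\cap(V_\delta\times V_\delta)\in N\cap H\subseteq X'$. Therefore
$$N'\cap V_\delta=X'\cap V_\delta.$$
So $N'$ end-extends $N$, satisfies (G1)--(G3), and contains a $\xi$ with
$N\cap\lambda\in A_\xi$.

It remains to check the covering requirement for Chang models. Let $Z_n\in N$
and $Z'_m\in X'$ witness it for $N$ and $X'$. Then $Z'_m\cap V_\delta$ belongs
to $X'\cap V_\delta$. So the sets
$$\{u(z):u\in Z_n\hbox{ is a function with domain }V_\delta,\
z\in Z'_m\cap V_\delta\}$$
belong to $N'$. They have size at most $\lambda^+$ and they cover $N'$. \eop

\begin{Lem}
Let $T\subseteq S$ be stationary, let $Q_n$, $n<\omega$, be partitions of $T$,
and let $w\in H(\Theta)^{V[G]}$. Then there is a good $N\prec H(\Theta)$ such
that $w,T,\langle Q_n:n<\omega\rangle\in N[G]$ and for each $n$, $N\cap\lambda$
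belongs to a member of $Q_n\cap N[G]$.
\end{Lem}

\pf By Lemma 4.5 there is a good $N_0\prec H(\Theta)$ with
$N_0\cap\lambda\in T$ that contains names for the given objects. Obtain
$N_{n+1}$ from $N_n$ and $Q_n$ by Lemma 5.3, and put $N=\bigcup_nN_n$. Then
$N\cap V_\xi=N_n\cap V_\xi$ whenever $\xi\in N_n\cap\delta$. Clearly $N$ is a
Chang model and satisfies (G1). Condition (G2) holds because
$N\cap V_{\lambda+1}=N_0\cap V_{\lambda+1}$. If $\beta\in N_n\cap\delta$, then
$\chi_\beta\in N_n$, so $N\cap\bigcup a_\beta=N_n\cap\bigcup a_\beta$. This
gives (G3). \eop

\noindent{\bf Proof of Proposition 5.1.} We first show that $\NS|S$ is
precipitous. Let $T$ and the $Q_n$ be as in the definition, and take $N$ as in
Lemma 5.4. Put $x=N\cap\lambda=N[G]\cap\lambda$, and pick $A_n\in Q_n\cap N[G]$
with $x\in A_n$. By elementarity, $A_{n+1}\subseteq A$ for some
$A\in Q_n\cap N[G]$. As $x\in A\cap A_n$, Lemma 1.1 shows that $A\cap A_n$ is
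stationary, so $A=A_n$. Thus the $A_n$ decrease, and $x$ lies in all of them.

Next we show that $\lambda^+$ is preserved. Suppose a stationary $T\subseteq S$
forces that $\dot t:\omega\rightarrow\lambda^+$. For each $n$, choose a
partition $Q_n=\{A_{n,\xi}:\xi<\delta\}$ of $T$ and ordinals $t(n,\xi)$ such
that $A_{n,\xi}$ forces $\dot t(n)=t(n,\xi)$. Take $N$ as in Lemma 5.4, with
these enumerations and $t$ in $N[G]$. For each $n$ there is $\xi_n\in N$ with
$N\cap\lambda\in A_{n,\xi_n}$. The ordinals $t(n,\xi_n)$ lie in
$N\cap\lambda^+$, which has order type $\omega_1$. So they are all below some
$\eta\in N\cap\lambda^+$.

Let $a$ be the set of good $X\prec H$ such that for each $n$, there is
$\xi\in X\cap\delta$ with $X\cap\lambda\in A_{n,\xi}$ and $t(n,\xi)<\eta$. Then
$a\in N[G]$ and $N[G]\cap H=N\cap H\in a$, so $a$ is stationary. Take $B$ as in
Lemma 5.2. Then $B\setminus T$ is nonstationary, so $B\cap T$ is stationary. We
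claim that it forces ${\rm ran}(\dot t)\subseteq\eta$.

It is enough to show that $t(n,\xi)<\eta$ whenever $B\cap A_{n,\xi}$ is
stationary. Fix such $n$ and $\xi$. For each $\xi'$ with
$A_{n,\xi'}\neq A_{n,\xi}$, choose
$f_{\xi'}:[\lambda]^{<\omega}\rightarrow\lambda$ under which no member of
$A_{n,\xi}\cap A_{n,\xi'}$ is closed. By Lemma 5.2, there is a good $X'\prec H$
with $X'\cap\lambda\in A_{n,\xi}$ that is closed under
$(\xi',v)\mapsto f_{\xi'}(v)$ and end-extends a member of $a$. The last property
yields $\xi'\in X'$ with $X'\cap\lambda\in A_{n,\xi'}$ and $t(n,\xi')<\eta$. By
the closure of $X'$, we must have $A_{n,\xi'}=A_{n,\xi}$. Hence
$t(n,\xi)=t(n,\xi')<\eta$. \eop

Forcing of size less than $\delta$ preserves the supercompactness of $\delta$.
So Propositions 2.1 and 5.1 combine to give our main result.

\begin{Cor}
Suppose there are two supercompact cardinals. Then each of the following holds
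in some generic extension satisfying $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
\begin{enumerate}[i)]
\item $NS_{\omega_1,\aleph_\omega}|S$ is presaturated for some stationary
$S\subseteq P_{\omega_1}(\aleph_\omega)$.
\item $NS_{\omega_1,\aleph_{\omega_2}}|S$ is presaturated for some stationary
$S\subseteq P_{\omega_1}(\aleph_{\omega_2})$.
\end{enumerate}
\end{Cor}

We close with a standard argument showing that the conclusion of Proposition 5.1
gives back a familiar consequence of Chang's conjecture.

\begin{Pro}
Suppose $\NS|S$ is presaturated, and $z_\alpha\in P_{\omega_1}(\lambda)$ for
$\alpha<\lambda^+$. Then some countable set includes $z_\alpha$ for uncountably
many $\alpha$.
\end{Pro}

\pf Let $j:V\rightarrow M$ be a generic ultrapower embedding. The set
$j[\lambda]$ belongs to $M$ and is countable there. It includes
$j(z_\alpha)=j[z_\alpha]$ for every $\alpha<\lambda^+$. Since $\lambda^+$
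remains uncountable, the conclusion holds in $M$ for
$j(\langle z_\alpha:\alpha<\lambda^+\rangle)$. Now use elementarity. \eop

For $cf(\lambda)=\omega$, the principle $\square_\lambda$ provides a sequence
for which this conclusion fails (see [3]). As $\square_\lambda$ persists to
extensions with the same cardinals, Chang's conjecture cannot simply be dropped
from Proposition 5.1.

\end{document}
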